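\documentclass[12pt,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Eg}[Lemma]{Example}

\newcommand{\id}{\mathsf{id}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\s}{\mathfrak{s}}

\newcommand{\tile}[1]{\tikz[scale=0.4,baseline=0.1cm]{%
  \useasboundingbox (0,0) rectangle (1,1);
  \draw[lightgray] (0,0) rectangle (1,1);
  \draw[thick,teal,rounded corners=3pt] #1;}}
\newcommand{\tO}{\tile{(0,0)}}
\newcommand{\tH}{\tile{(0,.5)--(1,.5)}}
\newcommand{\tI}{\tile{(.5,0)--(.5,1)}}
\newcommand{\tX}{\tile{(0,.5)--(1,.5) (.5,0)--(.5,1)}}
\newcommand{\tJ}{\tile{(0,.5)--(.5,.5)--(.5,1)}}
\newcommand{\tF}{\tile{(.5,0)--(.5,.5)--(1,.5)}}
\newcommand{\rows}[2]{\,\vcenter{\offinterlineskip
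  \kern3pt\hbox{#1}\hbox{#2}\kern3pt}\,}

\begin{document}

\title[Clan polynomials and the weak order]
{Clan Polynomials and the Weak Order\\
---A Short Proof of the Equivariant Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the formulas of Chen, Fan, Xiong and Yao for the localization and the equivariant Schubert expansion of $(GL_p\times GL_q)$-orbit closures in the flag variety. The proof is one induction along the weak order on clans, starting from the closed orbits. Each step either adds a forced tile to a bumpless pipe dream fragment or applies the Leibniz rule to two of its rows. We use no transversality, no matrix Schubert varieties, and no pipe dream formula for Schubert polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Bumpless pipe dreams (BPDs) are built from the six tiles
\begin{equation}\label{eq:tiles}
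\tO\quad\tH\quad\tI\quad\tX\quad\tJ\quad\tF
\end{equation}
which are fitted together to form pipes running north and east. Such a tiling is \emph{reduced} if no two pipes cross more than once. Reduced tilings of a square give the formula of Lam, Lee and Shimozono \cite{LLS} for double Schubert polynomials. Tilings of Young diagrams appear in work of Weigandt \cite{Weigandt}, and Chen, Fan, Xiong and Yao \cite{CFXY} discovered that they govern the equivariant geometry of $(GL_p\times GL_q)$-orbits on the flag variety. The purpose of this paper is to prove the two principal theorems of \cite{CFXY} by an elementary induction.

Fix positive integers $p,q$ and put $n=p+q$. A \emph{$(p,q)$-clan} consists of nodes $1,\ldots,n$, some of them joined in pairs by arcs and the others marked $+$ or $-$, with $\#\{+\}-\#\{-\}=p-q$. We write a clan as a word, in which the two endpoints of an arc carry the same number.

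A clan $\gamma$ determines a path from the northeast corner to the southwest corner of the rectangle with $p$ rows and $q$ columns. Its $i$-th step is vertical if node $i$ is a $+$ or a left endpoint, and horizontal otherwise. Let $\lambda(\gamma)$ be the Young diagram northwest of the path, and let $\overline{\lambda(\gamma)}$ be the rest of the rectangle. A \emph{BPD fragment} of $\gamma$ is a reduced tiling of $\lambda(\gamma)$ by the tiles \eqref{eq:tiles} with one pipe from step $j$ to step $i$ for each arc $i<j$, and no other pipes. Using matrix coordinates for boxes, the \emph{clan polynomial} of \cite{CFXY} is
\[
\s_\gamma(y)=\sum_{\pi}\ \prod_{(r,c)\text{ empty in }\pi}(y_r-y_{n+1-c}),
\]
summed over the BPD fragments $\pi$ of $\gamma$. For example, the $(2,2)$-clan $1{+}{-}1$ has two fragments:
\begin{equation}\label{eq:example}
\rows{\tF\tH}{\tI\tO}\quad\rows{\tO\tF}{\tF\tJ}
\qquad\qquad
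\s_{1{+}{-}1}(y)=(y_2-y_3)+(y_1-y_4).
\end{equation}

Clans index the orbit closures $Y_\gamma$ of $GL_p\times GL_q$ in the flag variety $Fl_n$. Wyser and Yong \cite{WY} represented the torus equivariant class $[Y_\gamma]_T$ by a polynomial $\Upsilon_\gamma(x;y)$. On polynomials, localization at the fixed point $w\in S_n$ is the substitution
\[
f|_w=f(y_{w(1)},\ldots,y_{w(n)};y_1,\ldots,y_n).
\]
Along the path of $\gamma$, label the vertical steps $1,\ldots,p$ and the horizontal steps $p+1,\ldots,n$. Thus the step in row $r$ has label $r$, and the step in column $c$ has label $n+1-c$. Let $v_\gamma\in S_n$ send $i$ to the label of the $i$-th step. The first theorem is \cite[Theorem A]{CFXY}, together with a vanishing statement from \cite[Proposition 3.1]{CFXY}.

\begin{Thm}\label{th:A}
For every $(p,q)$-clan $\gamma$,
\begin{equation}\label{eq:A}
[Y_\gamma]_T|_{v_\gamma}=\Upsilon_\gamma|_{v_\gamma}=\s_\gamma(y)\,E_\gamma,
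\qquad\text{where }
E_\gamma=\prod_{(r,c)\in\overline{\lambda(\gamma)}}(y_{n+1-c}-y_r).
\end{equation}
Moreover, $\Upsilon_\gamma|_w=0$ unless $w\geq v_\gamma$ in the Bruhat order.
\end{Thm}

The second theorem is \cite[Theorem B]{CFXY}, which answered a question of Wyser and Yong. The length $\ell(\gamma)$ and the action $w*\gamma$ are recalled in Section \ref{sec:prelim}.

\begin{Thm}\label{th:B}
For every $(p,q)$-clan $\gamma$, the expansion of $\Upsilon_\gamma$ in double Schubert polynomials is $\Upsilon_\gamma(x;y)=\sum_{w\in S_n}c_{\gamma,w}(y)\,\Sch_w(x;y)$, where
\[
c_{\gamma,w}(y)=
\begin{cases}
\s_{w*\gamma}(y),&\text{if }v_{w*\gamma}=\id\text{ and }\ell(w*\gamma)=\ell(\gamma)+\ell(w),\\
0,&\text{otherwise.}
\end{cases}
\]
\end{Thm}

For the clan in \eqref{eq:example}, only $w=\id$ and $w=s_2$ contribute, and we get
\[
\Upsilon_{1{+}{-}1}=(y_1+y_2-y_3-y_4)+\Sch_{s_2}(x;y)=x_1+x_2-y_3-y_4.
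\]

The proof in \cite{CFXY} begins with the clans satisfying $v_\gamma=\id$, and most of its work goes into that case. It cuts $Y_\gamma$ by a slice, which is transversal by a theorem of Richardson \cite{Richardson}, shows that slicing commutes with taking closures, and identifies the result with a matrix Schubert variety. It then applies the formula of Fulton \cite{Fulton} and Knutson--Miller \cite{KM} for the class of that variety, and the BPD formula of \cite{LLS} in a version for partial permutations. The sequel \cite{CFXY2} extends the slice method to a larger family of subgroups by means of positroid varieties.

We avoid all of these steps by starting at the other end, with the matchless clans. There \eqref{eq:A} is a product with one factor for each box of the rectangle. Any other clan can be shortened by moving its \emph{last left endpoint} one place to the right, or by replacing that arc with $-+$ if it joins neighbors. Such a move either deletes a forced corner tile (Lemma \ref{lem:corner}) or lowers the exit of one pipe by one row (Lemma \ref{lem:rows}). In both cases the two sides of \eqref{eq:A} obey the same recursion. We quote only the construction of $\Upsilon_\gamma$ in \cite{WY} and textbook facts on Schubert polynomials and the Bruhat order.

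Several ingredients have been used before. The forced tile, the vanishing argument, and the passage from Theorem \ref{th:A} to Theorem \ref{th:B} come from \cite[Sections 3.1, 4.1 and 4.2]{CFXY}, and we include their short proofs. Lemma \ref{lem:rows} is a fragment version of the divided difference recursion for BPDs of permutations. Direct proofs of that recursion were given by Buciumas and Scrimshaw \cite{BS}, using the Yang--Baxter equation, and in one set of variables by Huang \cite[Section 2.1]{Huang}, using droops inside two adjacent rows. Like them we work in two rows, but we need only the Leibniz rule.

Section \ref{sec:prelim} collects the facts that we quote. Section \ref{sec:recursions} contains the two lemmas on clan polynomials, and Section \ref{sec:proofs} proves Theorems \ref{th:A} and \ref{th:B}.

\section{Preliminaries}\label{sec:prelim}

\subsection{$K$-orbit closures}
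Let $K=GL_p\times GL_q\subset GL_n$, and let $T\subset K$ be the diagonal torus. We follow \cite[Sections 1.1 and 2.1]{WY}. The $K$-orbit closure $Y_\gamma$ has dimension $\binom p2+\binom q2+\ell(\gamma)$, where
\[
\ell(\gamma)=\sum_{\text{arcs }i<j}(j-i)-\#\{\text{pairs of crossing arcs}\}.
\]
Let $\pi_i$ be the projection that forgets the $i$-th subspace of a flag. The clan $s_i*\gamma$ is defined by $Y_{s_i*\gamma}=\pi_i^{-1}\pi_i(Y_\gamma)$. It differs from $\gamma$ exactly when nodes $i$ and $i+1$ are
\begin{itemize}
\item[(a)] opposite signs;
\item[(b)] a sign followed by a left endpoint, or a right endpoint followed by a sign; or
\item[(c)] endpoints of different arcs, with the mate of $i$ to the left of the mate of $i+1$.
\end{itemize}
In case (a) the two signs are replaced by an arc, and in cases (b) and (c) the two nodes are swapped. In all three cases the length grows by one, and we write $s_i*\gamma>\gamma$. These relations generate the \emph{weak order}. For a reduced expression $w=s_{i_1}\cdots s_{i_l}$, put $w*\gamma=s_{i_1}*\cdots*s_{i_l}*\gamma$.

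\subsection{Polynomial representatives}
Let $\partial_if=(f-f|_{x_i\leftrightarrow x_{i+1}})/(x_i-x_{i+1})$, and let $\partial_w=\partial_{i_1}\cdots\partial_{i_l}$ for a reduced expression as above. We write $\partial^y_i$ for the divided difference in the variables $y_i,y_{i+1}$. By definition,
\begin{equation}\label{eq:locdd}
(\partial_if)|_w=\frac{f|_w-f|_{ws_i}}{y_{w(i)}-y_{w(i+1)}}.
\end{equation}

The double Schubert polynomials $\Sch_w=\Sch_w(x;y)$, $w\in S_n$, are determined by $\Sch_{w_0}=\prod_{i+j\leq n}(x_i-y_j)$ and by the rule that $\partial_i\Sch_w$ is $\Sch_{ws_i}$ if $ws_i<w$ and is $0$ otherwise. They represent a $\mathbb{Z}[y]$-basis of $H_T^*(Fl_n)$ and have the following standard properties; see \cite{AF,Knutson}.
\begin{itemize}
\item[(S1)] $\Sch_v|_w=0$ unless $w\geq v$.
\item[(S2)] $\Sch_v|_v=\prod(y_{v(i)}-y_{v(j)})$, the product being over all $i<j$ with $v(i)>v(j)$.
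\item[(S3)] $\Sch_v$ is symmetric in $y_k$ and $y_{k+1}$ if $v^{-1}(k)<v^{-1}(k+1)$.
\end{itemize}

For a matchless clan $\tau$, define $u_\tau\in S_n$ by $u_\tau(i)=v_\tau(i)+q$ if node $i$ is $+$, and $u_\tau(i)=v_\tau(i)-p$ if it is $-$. Wyser and Yong \cite[Section 2]{WY} showed that the rules
\begin{align}
\Upsilon_\tau&=\Sch_{u_\tau}(x;y_n,\ldots,y_1)\,\Sch_{v_\tau}(x;y)
&&\text{for matchless }\tau,\label{eq:WY1}\\
\Upsilon_{s_i*\gamma}&=\partial_i\Upsilon_\gamma
&&\text{for }s_i*\gamma>\gamma\label{eq:WY2}
\end{align}
consistently define representatives of the classes $[Y_\gamma]_T$, and that these lie in the $\mathbb{Z}[y]$-span of the $\Sch_w$ with $w\in S_n$.

We record two consequences. First, by (S3), both factors in \eqref{eq:WY1} are symmetric in $y_1,\ldots,y_p$. Since $\partial_i$ acts only on $x$,
\begin{equation}\label{eq:sym}
\text{every $\Upsilon_\gamma$ is symmetric in $y_1,\ldots,y_p$.}
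\end{equation}
Second, if $s_i*\gamma=\gamma$, then $Y_\gamma$ is a union of fibers of $\pi_i$, so $\partial_i$ kills its class. The span above is stable under $\partial_i$ and embeds in $H_T^*(Fl_n)$, so $\partial_i\Upsilon_\gamma=0$ as a polynomial. Together with \eqref{eq:WY2}, this gives
\begin{equation}\label{eq:dw}
\partial_w\Upsilon_\gamma=
\begin{cases}
\Upsilon_{w*\gamma},&\text{if }\ell(w*\gamma)=\ell(\gamma)+\ell(w),\\
0,&\text{otherwise.}
\end{cases}
\end{equation}

\section{Recursive formulas}\label{sec:recursions}

Throughout this section, $\gamma$ is a clan with at least one arc, and $i$ is its last left endpoint. Thus node $i+1$ is a $+$, a $-$, or a right endpoint. Define a clan $\delta$ as follows. If $i$ and $i+1$ are joined by an arc, replace that arc by $-+$. Otherwise, swap nodes $i$ and $i+1$. By (a)--(c) we have
\begin{equation}\label{eq:delta}
\gamma=s_i*\delta>\delta.
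\end{equation}

We will compare $\s_\gamma$ with $\s_\delta$. Two pipes in a Young diagram cross an odd number of times exactly when their ends alternate around its boundary. Hence
\begin{equation}\label{eq:planar}
\text{in a reduced tiling, two pipes cross if and only if their ends alternate.}
\end{equation}

\subsection{Removing a corner}

\begin{Lemma}\label{lem:corner}
If node $i+1$ of $\gamma$ is a $-$ or a right endpoint, then $\s_\gamma=\s_\delta$.
\end{Lemma}

\begin{proof}
Steps $i$ and $i+1$ are the east and south edges of a corner box of $\lambda(\gamma)$, and removing this box leaves $\lambda(\delta)$. In a fragment of $\gamma$ a pipe uses the east edge, so the tile in this box is forced. It is $\tH$ if node $i+1$ is $-$, it is $\tF$ if $i$ and $i+1$ are joined (a pipe cannot cross itself), and it is $\tX$ if they lie on different arcs. Deleting the tile gives a fragment of $\delta$.

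Conversely, adding this tile to a fragment of $\delta$ gives a fragment of $\gamma$. Reducedness is in question only for $\tX$. In that case the two arcs of $\delta$ end at $i$ and begin at $i+1$, so their pipes do not cross in $\lambda(\delta)$, by \eqref{eq:planar}. Since the tile is never empty, this bijection preserves weights.
\end{proof}

\subsection{Two adjacent rows}

\begin{Lemma}\label{lem:rows}
If node $i+1$ of $\gamma$ is a $+$, then $\s_\gamma=\partial^y_k\s_\delta$, where $k=v_\gamma(i)$.
\end{Lemma}

\begin{proof}
Put $a=y_k$, $b=y_{k+1}$ and $\partial=\partial_k^y$. Rows $k$ and $k+1$ of $\lambda(\gamma)=\lambda(\delta)$ have the same length $m$, and we call their union the \emph{strip}. Pipes enter the strip from the south. Exactly one leaves to the east, in the upper row for $\gamma$ and in the lower row for $\delta$. The others leave to the north.

The \emph{pattern} of such a tiling of the strip lists, for each pipe, the column where it enters and, if it leaves to the north, the column where it leaves. By \eqref{eq:planar}, the pattern of a reduced tiling determines which pipes cross in the strip. So in a fragment of $\gamma$ or $\delta$ we may replace the strip by any reduced tiling with the same pattern, and the result is again a fragment of $\gamma$ or $\delta$. The weights of the tiles outside the strip do not involve $a$ or $b$. It therefore suffices to fix a pattern that occurs, and to show that the total weight of its reduced tilings with upper exit is $\partial$ applied to the total weight of those with lower exit.

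We build these tilings from west to east. For $0\leq j\leq m$, consider the reduced tilings of the first $j$ columns of the strip in which pipes enter from the south and leave to the north as the pattern prescribes. The unfinished pipes, of which there are at most two, may leave to the east in either row. If there are any, call the one that entered farthest west the \emph{leader}. Let $U_j$ be the total weight of the tilings having a leader that leaves in the upper row, and let $L_j$ be the total weight of all the others. We claim that
\begin{equation}\label{eq:invariant}
U_j=\partial L_j\qquad(0\leq j\leq m).
\end{equation}
The case $j=m$ is what we need, and the case $j=0$ holds because $(L_0,U_0)=(1,0)$.

Let $j\geq1$, and write $(L,U)=(L_{j-1},U_{j-1})$ and $t=y_{n+1-j}$. The pattern determines which pipes meet column $j$, and through which sides. There are five possibilities.
\[
\small
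\begin{array}{l|l|c|c}\hline
\text{pipes in column }j&\text{tiles}&L_j&U_j\\\hline
\text{none}
&\rows{\tO}{\tO}
&(a-t)(b-t)L&0\\\hline
\text{one, leaving east}
&\rows{\tO}{\tH}\rows{\tF}{\tJ}\rows{\tH}{\tO}\rows{\tO}{\tF}\rows{\tF}{\tI}
&(a-t)L&L+(b-t)U\\\hline
\text{one, leaving north}
&\rows{\tI}{\tJ}\rows{\tJ}{\tO}\rows{\tI}{\tI}
&L+(b-t)U&0\\\hline
\text{several, $P$ leaving east}
&\rows{\tH}{\tF}\rows{\tF}{\tX}\rows{\tX}{\tJ}\rows{\tJ}{\tH}
 \rows{\tX}{\tI}\rows{\tI}{\tX}\rows{\tH}{\tH}\rows{\tX}{\tX}
&L&U\\\hline
\text{several, $P$ leaving north}
&\rows{\tJ}{\tF}\rows{\tJ}{\tH}
&U&0\\\hline
\end{array}
\]
The first three lines are read off from the tiles, using that $U=0$ when no pipe arrives from the west. In the last two lines some pipe does arrive from the west, and $P$ denotes the leader after column $j-1$. We justify these two lines in turn.

Suppose $P$ leaves to the east. It must go straight, since two elbows would leave no room for another pipe. Whichever row $P$ uses, the other pipes form one prescribed nonempty tile in the other row, prolonged vertically across $P$ where necessary. So every tiling has exactly one extension, of the same weight, and $P$ remains the leader in the same row. The extension is reduced. Indeed, a new crossing either involves a pipe that has just entered from the south, or is between $P$ and a pipe arriving from the west below $P$. The latter pipe entered after $P$, so by \eqref{eq:planar} it has not yet crossed $P$.

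Suppose $P$ leaves to the north. It turns in an elbow, so there is just one other pipe $Q$, which leaves to the east in the other row and becomes the leader. As $Q$ entered after $P$, their ends do not alternate, and they may not cross. This forces $P$ to arrive in the upper row and $Q$ to leave in the lower row. Conversely, each tiling counted by $U$ has exactly one such extension, with no new crossing or empty tile. This proves the table.

Now assume $U=\partial L$. The Leibniz rule gives
\[
\partial\bigl((a-t)L\bigr)=L+(b-t)U.
\]
This is \eqref{eq:invariant} for the second line, and it implies the third because $\partial^2=0$. In the first line, $\partial L=U=0$ and $(a-t)(b-t)$ is symmetric in $a,b$. The fourth line changes nothing, and in the fifth $\partial U=\partial^2L=0$.
\end{proof}

\section{Proofs of Theorems \ref{th:A} and \ref{th:B}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:A}}
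We prove both assertions by induction on $\ell(\gamma)$. Write $v=v_\gamma$.

Suppose first that $\gamma$ is matchless, and write $u=u_\gamma$. The vanishing follows from \eqref{eq:WY1} and (S1). A box $(r,c)$ of the rectangle corresponds to the $+$ with label $r$ and the $-$ with label $n+1-c$, and it lies in $\lambda(\gamma)$ exactly when the $+$ comes first. The inversions of $v$ are the pairs in which the $-$ comes first, so $\Sch_v|_v=E_\gamma$ by (S2). The inversions of $u$ are the pairs in which the $+$ comes first. Put $z=(y_{p+1},\ldots,y_n,y_1,\ldots,y_p)$, so that $z_{u(j)}=y_{v(j)}$ for all $j$. Then (S3) and (S2) give
\[
\Sch_u(x;y_n,\ldots,y_1)|_v
=\Sch_u(z_{u(1)},\ldots,z_{u(n)};z)
=\prod_{(r,c)\in\lambda(\gamma)}(y_r-y_{n+1-c}).
\]
This equals $\s_\gamma$, because the only fragment of $\gamma$ consists of empty tiles. Hence \eqref{eq:A} holds.

Now suppose that $\gamma$ has an arc, and take $i$ and $\delta$ as in \eqref{eq:delta}. By \eqref{eq:WY2} and \eqref{eq:locdd},
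\begin{equation}\label{eq:step}
\Upsilon_\gamma|_w=\frac{\Upsilon_\delta|_w-\Upsilon_\delta|_{ws_i}}{y_{w(i)}-y_{w(i+1)}}
\qquad(w\in S_n).
\end{equation}
Since node $i$ of $\gamma$ is a left endpoint, we have $v<vs_i$. Also $v_\delta\in\{v,vs_i\}$, so $v_\delta\geq v$. If $\Upsilon_\gamma|_w\neq0$, then \eqref{eq:step} and the induction hypothesis give $v\leq w$ or $v\leq ws_i$. By the lifting property \cite[Proposition 2.2.7]{BB}, the relations $v<vs_i$ and $v\leq ws_i$ also imply $v\leq w$. This proves the vanishing. For \eqref{eq:A} we take $w=v$ in \eqref{eq:step} and distinguish two cases.

\smallskip
\emph{Case 1: node $i+1$ is a $-$ or a right endpoint.}
Here $v_\delta=vs_i>v$, so $\Upsilon_\delta|_v=0$. The box of $\lambda(\gamma)\setminus\lambda(\delta)$ lies in row $v(i)$ and column $n+1-v(i+1)$, so $E_\delta=(y_{v(i+1)}-y_{v(i)})E_\gamma$. By the induction hypothesis and Lemma \ref{lem:corner},
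\[
\Upsilon_\gamma|_v=\frac{\s_\delta E_\delta}{y_{v(i+1)}-y_{v(i)}}=\s_\gamma E_\gamma.
\]

\emph{Case 2: node $i+1$ is a $+$.}
Here $v_\delta=v$. With $k=v(i)$ we have $v(i+1)=k+1\leq p$, so $vs_i=s_kv$. By \eqref{eq:sym}, $\Upsilon_\delta|_{s_kv}$ is obtained from $\Upsilon_\delta|_v$ by exchanging $y_k$ and $y_{k+1}$. Thus \eqref{eq:step} reads $\Upsilon_\gamma|_v=\partial_k^y(\Upsilon_\delta|_v)$. Rows $k$ and $k+1$ have the same length, so $E_\delta=E_\gamma$ is symmetric in $y_k$ and $y_{k+1}$. By the induction hypothesis and Lemma \ref{lem:rows},
\[
\Upsilon_\gamma|_v=\partial_k^y(\s_\delta E_\delta)=(\partial_k^y\s_\delta)\,E_\gamma=\s_\gamma E_\gamma.
\]
This completes the induction.\qed

\begin{Eg}
The induction reaches the clan in \eqref{eq:example} from ${+}{-}{-}{+}$ by applying $s_3$, $s_2$ and $s_1$ in turn.
\[
\begin{array}{c|c|l|l}\hline
\gamma&v_\gamma&\Upsilon_\gamma|_{v_\gamma}&\text{obtained by}\\\hline
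{+}{-}{-}{+}&1342&(y_1-y_3)(y_1-y_4)(y_3-y_2)(y_4-y_2)&\text{the matchless case}\\
{+}{-}11&1324&(y_1-y_3)(y_1-y_4)(y_3-y_2)&\text{dividing by }y_4-y_2\\
{+}1{-}1&1234&(y_1-y_3)(y_1-y_4)&\text{dividing by }y_3-y_2\\
1{+}{-}1&1234&y_1+y_2-y_3-y_4&\text{applying }\partial_1^y\\\hline
\end{array}
\]
\end{Eg}

\subsection{Proof of Theorem \ref{th:B}}
For $u,w\in S_n$, the polynomial $\partial_w\Sch_u$ is either $\Sch_{uw^{-1}}$ or $0$, and it is $1$ when $u=w$. By (S1), its localization at $\id$ vanishes when $u\neq w$. Therefore
\[
c_{\gamma,w}(y)=(\partial_w\Upsilon_\gamma)|_{\id}.
\]
By \eqref{eq:dw}, this is $\Upsilon_{w*\gamma}|_{\id}$ if $\ell(w*\gamma)=\ell(\gamma)+\ell(w)$, and $0$ otherwise. By Theorem \ref{th:A}, $\Upsilon_{w*\gamma}|_{\id}$ vanishes unless $v_{w*\gamma}=\id$. In that case $\lambda(w*\gamma)$ is the whole rectangle, so $E_{w*\gamma}=1$ and $\Upsilon_{w*\gamma}|_{\id}=\s_{w*\gamma}(y)$.\qed

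\end{document}
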